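\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Te}{T_\varepsilon}

\begin{document}
\title{A pointwise approach to global solvability\\ in a migration-consumption model with degenerate motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The no-flux problem for
\[
 u_t=\Delta\big(u\phi(v)\big),\qquad v_t=\Delta v-uv \tag{$\star$}
\]
is studied for motilities with $\phi(0)=0<\phi'(0)$. Winkler proved that in convex domains of dimension at most two, ($\star$) has global solutions which are classical for positive times, even if the signal $v$ has zeros initially.

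We give a short proof of this theorem which uses neither energy estimates nor iterations of Moser or De Giorgi type. The time integral of $u\phi(v)$ is bounded for an elementary reason. This prevents $u$ from concentrating and yields a Harnack inequality for $v$, after which $u$ is bounded by freezing the motility at a maximum point. The solutions obtained are bounded and continuous down to $t=0$, and one further lemma extends the result to all dimensions. Short proofs of Winkler's quantitative strong maximum principle and of his results on large time behavior are included.\\[5pt]
{\bf Key words:} chemotaxis; degenerate diffusion; maximum principle; Harnack inequality\\
{\bf MSC 2020:} 35K65 (primary); 35B45, 35B50, 35B40, 92C17 (secondary)
\end{abstract}

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta\big(u\phi(v)\big), & x\in\Om,\ t>0,\\[1mm]
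 v_t=\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
 \pa_\nu u=\pa_\nu v=0, & x\in\pa\Om,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Om,
 \end{array}\right.
\end{equation}
in a bounded domain $\Om\subset\R^n$ with smooth boundary. Here $u$ is the density of a bacterial population, $v$ is the concentration of a nutrient, and $\phi(v)$ is the motility of the cells. If $\phi$ is positive on $[0,\infty)$, the population eventually spreads out evenly (\cite{LiW}, \cite{Lau1}). We consider the case $\phi(0)=0$, in which starving cells stop moving.

\medskip\noindent
{\bf The degeneracy and its known treatment.}\quad
In this case the first equation degenerates twice: at $t=0$, where $v_0$ may vanish, and as $t\to\infty$, when the nutrient runs out. Global classical solvability for $n\le2$ is due to Winkler (\cite[Theorem 1.3]{Win}). His proof passes from a duality estimate to a bound for $\iint v^{-3}|\na v|^4$, and from there, through a weighted functional inequality, to $L^p$ bounds for $u$. A quantitative strong maximum principle then bounds $v$ from below. Moser iteration, H\"older estimates for equations with measurable coefficients and Schauder theory complete the argument.

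We know of no other proof. Recent work on a planar variant with logistic source again rests on weighted energies and Moser iteration (\cite{HLW}), and the results known to us for $n\ge3$ concern weaker notions of solution (\cite{Win2}, \cite{Lau2}). Our purpose is to replace this chain by a few pointwise estimates. No result of \cite{Win} will be used.

\medskip\noindent
{\bf Positivity from an upper bound. Main results I.}\quad
One of our devices is that a geometric mean of two supersolutions is again a supersolution, whose potential is the corresponding average. In its simplest form, this reduces the maximum principle of \cite[Proposition 1.1]{Win} to a routine upper bound. The logarithmic Poincar\'e inequality and the Riccati-type comparison used there are no longer needed.

\begin{prop}\label{prop}
Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and let $L>0$, $T>0$, $p_1\ge2$, $q_1>2$, $p_2\ge1$ and $q_2>1$ satisfy
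\[
 \beta:=\min\Big\{\frac12-\frac1{q_1}-\frac n{2p_1},\ 1-\frac1{q_2}-\frac n{2p_2}\Big\}>0 .
\]
Then for each $\tau\in(0,T)$ there is $c>0$ with the following property. Suppose that $T_0\in(0,T]$, that $a\in C^{1,0}(\bom\times[0,T_0);\R^n)$ and $b\in C^0(\bom\times[0,T_0))$ satisfy $a\cdot\nu=0$ on $\pa\Om$ and
\[
 \int_0^{T_0}\|a(\cdot,t)\|_{L^{p_1}(\Om)}^{q_1}dt\le L,\qquad
 \int_0^{T_0}\|b(\cdot,t)\|_{L^{p_2}(\Om)}^{q_2}dt\le L,
\]
and that $V\in C^0(\bom\times[0,T_0))\cap C^{2,1}(\bom\times(0,T_0))$ solves
\[
 V_t=\Delta V+\na\cdot(aV)+bV,\qquad \pa_\nu V|_{\pa\Om}=0,\qquad V(\cdot,0)=V_0,
\]
where $0\le V_0\le L$ and $\io V_0\ge\frac1L$. Then $V\ge c$ in $\Om\times(\tau,T_0)$.
\end{prop}

\noindent
{\bf Global bounded solutions of (\ref{0}). Main results II.}\quad
Our main result contains \cite[Theorem 1.3]{Win}. That theorem assumes in addition that $\sqrt{v_0}\in W^{1,2}(\Om)$, bounds $u$ in $L^p(\Om)$ for finite $p$, and attains $u_0$ weakly in these spaces.

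\begin{theo}\label{main}
Let $n\in\{1,2\}$, and let $\Om\subset\R^n$ be a bounded convex domain with smooth boundary. Assume that
\begin{equation}\label{phi}
 \phi\in C^1([0,\infty))\cap C^3((0,\infty)),\qquad \phi(0)=0,\qquad \phi'(0)>0,\qquad \phi>0\ \mbox{ on }(0,\infty),
\end{equation}
and that $u_0,v_0\in W^{1,\infty}(\Om)$ are nonnegative with $u_0\not\equiv0$ and $v_0\not\equiv0$. Then (\ref{0}) has a classical solution
\[
 u,v\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty))
\]
such that $u>0$ and $v>0$ in $\bom\times(0,\infty)$, and
\[
 \sup_{t>0}\Big\{\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\Big\}<\infty .
\]
\end{theo}

The proof does not depend on Proposition \ref{prop}. It consists of three observations.
\begin{enumerate}
\item The function $w=\int_0^tu\phi(v)\ge0$ has bounded integral, and $\Delta w=u-u_0$ is bounded from below. Hence $w$ is bounded, and so $u$ cannot concentrate (Lemma \ref{pot}).
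\item For suitable constants $B$ and $\Lambda$, a geometric mean of $v$ and $B-w-\Lambda v$ is a supersolution of an equation in which $u$ no longer occurs. This gives $\max v\le R\min v$ away from $t=0$, without any $L^p$ estimate for $u$ (Lemma \ref{har}).
\item If $\phi(v)$ is frozen at a point $x$, the first equation becomes the heat equation on a different clock. Comparing the two shows that $u$ stays near $u_0$ for a short time, and that later on a large maximum of $u$ would force concentration (Section \ref{s4}).
\end{enumerate}
From the literature we need only local existence, linear Schauder theory, and the Gaussian and Li--Yau estimates for the heat equation. Each is stated where it is first used.

The statements of \cite[Theorems 1.4 and 1.5]{Win} now follow in a few lines.

\begin{cor}\label{cor}
For the solution from Theorem \ref{main} there is a nonnegative $u_\infty\in L^\infty(\Om)$ with $\io u_\infty=\io u_0$ such that, as $t\to\infty$,
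\[
 u(\cdot,t)\stackrel{\star}{\rightharpoonup}u_\infty\ \mbox{ in }L^\infty(\Om)
 \qquad\mbox{and}\qquad
 v(\cdot,t)\stackrel{\star}{\rightharpoonup}0\ \mbox{ in }W^{1,\infty}(\Om).
\]
If $u_0$ is not constant, then for each $K_0>0$ there is $\delta>0$ such that $u_\infty$ is not constant whenever $\|v_0\|_{L^\infty(\Om)}\le K_0$ and $\io v_0\le\delta$.
\end{cor}

The assumption $n\le2$ enters in a single line. Replacing that line gives a by-product.

\begin{theo}\label{high}
Theorem \ref{main} and Corollary \ref{cor} remain true for all $n\ge3$.
\end{theo}

\noindent
{\bf Origin of the ideas.}\quad
Integrating the first equation in time is a classical device for reaction-diffusion systems (\cite{Pie}). Lauren\c{c}ot \cite{Lau2} used $w$ to identify the large time limit in (\ref{0}), and our treatment of $u_\infty$ follows his. Pointwise bounds for a potential of the density are central in \cite{FJ}, for models with signal production, and in \cite{CGV}. The geometric mean is a differential form of H\"older's inequality in the Feynman--Kac formula (cf.\ \cite{Sim}), and freezing coefficients goes back to E.\,E.~Levi.

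Harnack inequalities of elliptic type (\cite{Hus}) have been applied to the nutrient in related systems once $u$ was known to be bounded (see e.g.\ \cite{Wu}); here that order is reversed. Pointwise bounds for $|\na v|$ by powers of $v$ also occur in \cite{HLW}. Lemma \ref{hole} uses Widman's hole filling (\cite{Wid}) and is close in spirit to the H\"older estimate for time-monotone solutions in \cite{BDD}. For the nondegenerate system with $u_t=\Delta u-\na\cdot(u\na v)$, concentration has recently been excluded in all dimensions by different means (\cite{SWY}).

\section{The heat kernel and positivity. Proof of Proposition \ref{prop}}

We write $\|\cdot\|_p$ for the norm in $L^p(\Om)$, $z(t)$ for $z(\cdot,t)$, and $\cH:=\pa_t-\Delta$. Let $P_t=e^{t\Delta}$ be the Neumann heat semigroup. Its kernel $G_t(x,y)$ is symmetric, smooth and positive on $\bom\times\bom$, has integral $1$ in $y$, and satisfies
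\begin{equation}\label{G1}
 G_t+\sqrt t\,|\na_xG_t|+t\,|\pa_tG_t|\le Ct^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}}\qquad\mbox{for }0<t\le1
\end{equation}
(\cite{EI}; see also \cite{Mor}). Positivity of $G_\tau$ and the semigroup property give
\begin{equation}\label{G2}
 C(\tau)^{-1}\le G_t\le C(\tau)\qquad\mbox{for }t\ge\tau>0 .
\end{equation}
To bound $V$ from below, we write a solution of the heat equation as $\sqrt{VW}$ and bound $W$ from above.

\begin{proof}[Proof of Proposition \ref{prop}]
By the classical strong maximum principle, $V>0$ in $\bom\times(0,T_0)$. Fix $t_0\in(0,T_0)$, and for $t\ge t_0$ let
\[
 h(t):=P_{t-t_0}\sqrt{V(t_0)},\qquad W:=\frac{h^2}V,\qquad X:=\na\ln h,\qquad Y:=\na\ln V .
\]
Then $W(t_0)=1$, $\pa_\nu W=0$, and
\[
 \frac{\cH W}W=-2|X-Y|^2-\na\cdot a-a\cdot Y-b,\qquad
 \frac{\na\cdot(aW)}W=\na\cdot a+a\cdot(2X-Y).
\]
Adding these identities, we obtain
\[
 \cH W+\na\cdot(aW)=\big(-2|X-Y|^2+2a\cdot(X-Y)-b\big)W\le\big(\tfrac12|a|^2+|b|\big)W .
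\]
Let $t_0\le t_1<t<T_0$ with $t-t_1\le1$. Duhamel's formula, the condition $a\cdot\nu=0$ and (\ref{G1}) yield
\begin{align*}
 \|W(t)\|_\infty&\le\|W(t_1)\|_\infty+C\int_{t_1}^t\bigg\{\frac{\|a(s)\|_{p_1}}{(t-s)^{\frac12+\frac n{2p_1}}}
 +\frac{\|a(s)\|_{p_1}^2}{(t-s)^{\frac n{p_1}}}+\frac{\|b(s)\|_{p_2}}{(t-s)^{\frac n{2p_2}}}\bigg\}\|W(s)\|_\infty\,ds\\
 &\le\|W(t_1)\|_\infty+C_1(t-t_1)^\beta\max_{s\in[t_1,t]}\|W(s)\|_\infty
\end{align*}
by H\"older's inequality, where $C_1$ depends only on $\Om$, $L$ and the exponents. Choose $\delta\in(0,1]$ with $C_1\delta^\beta\le\frac12$. Then $\|W\|_\infty$ at most doubles on each interval of length $\delta$, so that $W\le C_2:=2^{1+T/\delta}$. Letting $t_0\searrow0$, we find that
\[
 V(t)\ge C_2^{-1}\big(P_t\sqrt{V_0}\big)^2\qquad\mbox{for all }t\in(0,T_0).
\]
Since $\io\sqrt{V_0}\ge L^{-1/2}\io V_0\ge L^{-3/2}$, the claim follows from (\ref{G2}).
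\end{proof}

\section{Analysis of (\ref{0}): Non-concentration and a Harnack inequality}\label{s3}

From now on $\Om$ is convex, and $\phi$, $u_0$ and $v_0$ are as in Theorem \ref{main}. In convex domains, the Li--Yau inequality (\cite[Theorem 1.1]{LY}) states that for $0\le f\in C^0(\bom)$ and $t>0$,
\begin{equation}\label{LY}
 |\na P_tf|^2\le\Big(\Delta P_tf+\frac n{2t}P_tf\Big)P_tf .
\end{equation}
In particular, the bracket is nonnegative, which means that
\begin{equation}\label{mono}
 t\mapsto t^{\frac n2}P_tf(x)\quad\mbox{is nondecreasing for each }x\in\bom .
\end{equation}
Let $K:=\|v_0\|_\infty+1$ and $\Lambda:=\max_{[0,K]}|\phi'|$. By (\ref{phi}) there is $\lambda>0$ such that
\[
 \lambda\xi\le\phi(\xi)\le\Lambda\xi\qquad\mbox{for all }\xi\in[0,K].
\]

For $\eps\in(0,1)$ we solve (\ref{0}) with $v_0$ replaced by $v_0+\eps$. The system is triangular, and parabolic where $v>0$. Amann's theory (\cite[Sections 14 and 15]{Ama}) therefore provides a maximal classical solution
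\[
 u,v\in C^0(\bom\times[0,\Te))\cap C^{2,1}(\bom\times(0,\Te)),\qquad u\ge0,\quad v>0,
\]
whose values cannot stay in a compact subset of $\R\times(0,\infty)$ if $\Te<\infty$. By comparison, $\|v(t)\|_\infty\le K$ is nonincreasing, and $u\le M$ implies $v\ge\eps e^{-Mt}$. Thus
\begin{equation}\label{ext}
 \mbox{if $\Te<\infty$, then $u$ is unbounded.}
\end{equation}
Until we pass to the limit, $(u,v)$ denotes this solution and all times are less than $\Te$. Constants $c,C>0$ depend only on $\Om$, $\phi$, $u_0$ and $v_0$ unless indicated otherwise. They never depend on $\eps$.

The function $w(t):=\int_0^tu\phi(v)\,ds\ge0$ satisfies
\begin{equation}\label{w}
 w_t=u\phi(v),\qquad \Delta w=u-u_0,\qquad \pa_\nu w=0 .
\end{equation}
The last two identities hold weakly at first. As $u(t)-u_0$ is Lipschitz, elliptic regularity gives $w(t)\in C^2(\bom)$, and then $w\in C^{2,1}(\bom\times(0,\Te))$ by the first identity. Moreover, since $\frac d{dt}\io v=-\io uv$,
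\begin{equation}\label{w1}
 \io w(t)\le\Lambda\int_0^t\io uv\le\Lambda K|\Om| .
\end{equation}
This is the only integral estimate we need. It turns into a pointwise one at once.

\begin{lem}\label{pot}
We have
\begin{equation}\label{pot1}
 w(t)+\int_0^1P_\rho u(t)\,d\rho\le C\qquad\mbox{in $\bom$ for all }t .
\end{equation}
If $n\le2$, then moreover
\begin{equation}\label{nc}
 r\,\|P_ru(t)\|_\infty\le\frac C{\ln\frac1r}\qquad\mbox{for all $r\in(0,1)$ and all }t .
\end{equation}
\end{lem}
\begin{proof}
By (\ref{w}), $P_1w-w=\int_0^1P_\rho(u-u_0)\,d\rho$. So the left side of (\ref{pot1}) is at most $P_1w+\|u_0\|_\infty$, which is bounded by (\ref{G2}) and (\ref{w1}). If $n\le2$, then (\ref{mono}) gives $P_\rho u\ge\frac r\rho P_ru$ for $\rho\ge r$. Integration over $\rho\in(r,1)$ yields (\ref{nc}).
\end{proof}

Since $\cH w$ contains the term $-u$, the bounded function $w$ can be used to cancel the absorption in the second equation.

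\begin{lem}\label{har}
For $0<\tau<T$ there are $c(\tau,T)>0$ and $R(\tau)\ge1$ such that
\begin{alignat}{2}
 \min_{\bom}v(t)&\ge c(\tau,T)&\qquad&\mbox{for }\tau\le t\le T,\label{low}\\
 \max_{\bom}v(t)&\le R(\tau)\min_{\bom}v(t)&&\mbox{for }t\ge\tau .\label{har1}
\end{alignat}
\end{lem}
\begin{proof}
By (\ref{pot1}) we can fix $B$, independent of $\eps$, such that $\zeta:=B-w-\Lambda v$ takes values in $[1,B]$. By (\ref{w}),
\[
 \cH\zeta=u-u_0+u\big(\Lambda v-\phi(v)\big)\ge u-u_0 .
\]
Let $\theta:=\frac1{B+1}$, so that $\frac{1-\theta}B=\theta$. As $S:=v^\theta\zeta^{1-\theta}$ is a concave function of $(v,\zeta)$,
\[
 \frac{\cH S}S\ge\theta\,\frac{\cH v}v+(1-\theta)\frac{\cH\zeta}\zeta
 \ge-\theta u+\frac{1-\theta}B\,u-\|u_0\|_\infty=-\|u_0\|_\infty .
\]
Since $\pa_\nu S=0$ and $v^\theta\le S\le Bv^\theta$, the comparison principle shows that
\begin{equation}\label{weak}
 P_{t-s}\big(v^\theta(s)\big)\le Be^{\|u_0\|_\infty(t-s)}\,v^\theta(t)\qquad\mbox{for }0\le s<t .
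\end{equation}
Taking $s=0$ and using (\ref{G2}) and $\io v_0^\theta>0$, we obtain (\ref{low}).

Next, let $Q(t):=\max v(t)/\min v(t)$ and $I:=\io v^\theta(t)$. From (\ref{weak}), (\ref{G2}) and $v(t+1)\le P_1v(t)$ we get
\[
 \min v(t+1)\ge cI^{\frac1\theta},\qquad
 \max v(t+1)\le C\io v(t)\le CI\big(\max v(t)\big)^{1-\theta}.
\]
As $I\ge|\Om|(\min v(t))^\theta$, it follows that $Q(t+1)\le C_1Q(t)^{1-\theta}$. Choose $R(\tau)\ge C_1^{1/\theta}$ so large that $Q\le R(\tau)$ on $[\tau,\tau+1]$, which is possible by (\ref{low}). Then (\ref{har1}) follows by induction.
\end{proof}

\section{Analysis of (\ref{0}): $L^\infty$ bounds. Proof of Theorem \ref{main}}\label{s4}

The error made in freezing the motility will be measured by
\[
 g(t):=\big\|\na\sqrt{v(t)}\big\|_\infty .
\]
We first record the corresponding estimates for the heat equation.

\begin{lem}\label{heat}
Let $0\le f\in C^0(\bom)$ and $0<t\le1$. Then
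\begin{equation}\label{h1}
 |\na P_tf|^2\le Ct^{-1}\|f\|_\infty P_tf .
\end{equation}
If $f$ has Lipschitz constant $\ell$, then also
\begin{equation}\label{h2}
 |P_tf-f|\le C\ell\sqrt t,\qquad|\na P_tf|\le C\ell,\qquad|\na P_tf|^2\le C\ell\,t^{-\frac12}P_tf .
\end{equation}
\end{lem}
\begin{proof}
By (\ref{G1}), $|\Delta P_tf|\le Ct^{-1}\|f\|_\infty$, so (\ref{h1}) follows from (\ref{LY}). Integrating $f(y)-f(x)$ against $G_t$, $\na_xG_t$ and $\pa_tG_t$ gives the first two bounds in (\ref{h2}), and $|\Delta P_tf|\le C\ell t^{-1/2}$. The third bound follows from (\ref{LY}) at points where $P_tf\le\ell\sqrt t$, and from the second bound at all other points.
\end{proof}

As long as $u\le M$, the function $v$ behaves like a solution of the heat equation on time intervals of length $\frac1M$. The constants in the next two lemmas do not depend on $M$.

\begin{lem}\label{grad}
Let $t>0$ and $M\ge1$, and suppose that $u\le M$ in $\bom\times[0,t]$. Then $\|\na v(t)\|_\infty\le C\sqrt M$ and
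\begin{equation}\label{g}
 g^2(t)\le\left\{\begin{array}{ll}
 C\big(t^{-\frac12}+M\big)&\mbox{if }t\le\frac1M,\\[1mm]
 CM\,\|v(t-\frac1M)\|_\infty\quad&\mbox{if }t>\frac1M .
 \end{array}\right.
\end{equation}
\end{lem}
\begin{proof}
Let $t_0:=(t-\frac1M)_+$. Since $-Mv\le\cH v\le0$,
\begin{equation}\label{comp}
 v(t)\le P_{t-s}v(s)\le e\,v(t)\qquad\mbox{for }s\in[t_0,t].
\end{equation}
Hence (\ref{h1}) gives $|\na P_{t-s}(uv)(s)|^2\le C(t-s)^{-1}M^2\|v(t_0)\|_\infty\,v(t)$. By Duhamel's formula and $t-t_0\le\frac1M$,
\[
 |\na v(t)|\le|\na P_{t-t_0}v(t_0)|+C\sqrt{M\|v(t_0)\|_\infty\,v(t)} .
\]
If $t_0>0$, the first term on the right is bounded by a multiple of the second, by (\ref{h1}) and (\ref{comp}). If $t_0=0$, it is at most $C\min\{1,t^{-1/4}\sqrt{v(t)}\}$, by (\ref{h2}) and (\ref{comp}). As $v\le K$, all claims follow.
\end{proof}

We now compare $u$ with the heat flow whose clock runs at the speed $\phi(v(x,\cdot))$.

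\begin{lem}\label{freeze}
Let $x\in\bom$ and $t>0$, suppose that $u\le M$ in $\bom\times[0,t]$, and put
\[
 \rho(s):=\int_s^t\phi\big(v(x,\sigma)\big)\,d\sigma .
\]
If $t_0\in[0,t)$ and $\rho(t_0)\le1$, then
\begin{equation}\label{fr}
 \Big|u(x,t)-\big[P_{\rho(t_0)}u(t_0)\big](x)\Big|\le CM\int_{t_0}^t\bigg\{g(s)\sqrt{\frac{v(x,s)}{\rho(s)}}+g^2(s)\bigg\}\,ds .
\end{equation}
\end{lem}
\begin{proof}
For $s\in(t_0,t)$ we have $\rho(s)>0$. The first equation in (\ref{0}) and Green's formula give
\[
 \frac d{ds}\big[P_{\rho(s)}u(s)\big](x)=\io(\pa_\rho G_\rho)(x,y)\,\Big\{\phi\big(v(y,s)\big)-\phi\big(v(x,s)\big)\Big\}\,u(y,s)\,dy,
\]
where $\rho=\rho(s)$. Since $\sqrt{v(s)}$ has Lipschitz constant $g(s)$, the expression in braces is bounded in modulus by
\[
 \Lambda\Big(2g(s)\sqrt{v(x,s)}\,|x-y|+g^2(s)\,|x-y|^2\Big).
\]
By (\ref{G1}), $\io|\pa_\rho G_\rho(x,y)|\,|x-y|^j\,dy\le C\rho^{\frac j2-1}$ for $j\in\{1,2\}$. It remains to integrate over $s\in(t_0,t)$, noting that $\rho(t)=0$.
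\end{proof}

A first application deals with the degeneracy at $t=0$.

\begin{lem}\label{early}
There is $t_\star>0$, independent of $\eps$, such that $\Te>t_\star$ and
\begin{equation}\label{init}
 \|u(t)-u_0\|_\infty\le Ct^{\frac14}\quad\mbox{and}\quad u(t)\le M_0:=\|u_0\|_\infty+2\qquad\mbox{for all }t\in[0,t_\star].
\end{equation}
\end{lem}
\begin{proof}
Let $0<t\le t_1:=\min\{\frac1{M_0},\frac1{\Lambda K}\}$, suppose that $u\le M_0$ in $\bom\times[0,t]$, and fix $x\in\bom$. Then $\rho(0)\le\Lambda Kt\le1$, and $g(s)\le Cs^{-1/4}$ on $(0,t]$ by (\ref{g}). For $s\le\sigma\le\min\{2s,t\}$, (\ref{comp}) and (\ref{mono}) show that
\[
 e\,v(\sigma)\ge P_\sigma v(0)\ge2^{-\frac n2}P_sv(0)\ge2^{-\frac n2}v(s).
\]
Therefore $\rho(s)\ge c\,v(x,s)\min\{s,t-s\}$. By (\ref{fr}) with $t_0=0$ and by (\ref{h2}),
\[
 |u(x,t)-u_0(x)|\le C\sqrt t+C\int_0^t\Big\{s^{-\frac14}\min\{s,t-s\}^{-\frac12}+s^{-\frac12}\Big\}\,ds\le C_1t^{\frac14}.
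\]
Choose $t_\star\in(0,t_1]$ with $C_1t_\star^{1/4}\le1$. Up to time $t_\star$, the bound $u\le M_0$ then improves itself to $u\le M_0-1$. By continuity it persists on $[0,t_\star]\cap[0,\Te)$, and (\ref{ext}) gives $\Te>t_\star$.
\end{proof}

A second application covers all later times. It shows that a maximum of height $M$ forces $u$ to be concentrated at the length scale $M^{-1/2}$, which Lemma \ref{pot} forbids for large $M$.

\begin{lem}\label{late}
We have $\Te=\infty$, and $u\le C$ in $\bom\times[0,\infty)$.
\end{lem}
\begin{proof}
Let $T<\Te$, and let $M=u(x,t)$ be the maximum of $u$ on $\bom\times[0,T]$. We may assume that $M>\max\{2M_0,2/t_\star\}$, so that $t>t_\star$. For $s\in[t_\star,t]$ we have $s-\frac1M\ge\frac{t_\star}2$. Hence (\ref{g}), (\ref{har1}) and (\ref{comp}) yield
\[
 g^2(s)\le CM\min_{\bom}v\big(s-\tfrac1M\big)\le CM\,v(x,s).
\]
Since $\lambda v(x,s)\le-\rho'(s)$, the integrand in (\ref{fr}) is at most $-C\rho'\big(\sqrt{M/\rho}+M\big)$. Thus
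\[
 M\le\big[P_{\rho(t_0)}u(t_0)\big](x)+C_1M\Big(\sqrt{M\rho(t_0)}+M\rho(t_0)\Big)
\]
for all $t_0\in[t_\star,t)$ with $\rho(t_0)\le1$. Fix $\eta\in(0,1)$ such that $C_1(\sqrt\eta+\eta)\le\frac12$, and let $r:=\eta/M$. Then
\[
 M\le2\big[P_{\rho(t_0)}u(t_0)\big](x)\qquad\mbox{whenever $t_0\in[t_\star,t)$ and }\rho(t_0)\le r .
\]
This inequality fails for $t_0=t_\star$, because $u(t_\star)\le M_0<\frac M2$. So $\rho(t_\star)>r$, and we can choose $t_0\in(t_\star,t)$ with $\rho(t_0)=r$. We obtain
\begin{equation}\label{conc}
 \eta=rM\le2r\,\|P_ru(t_0)\|_\infty .
\end{equation}
By (\ref{nc}) this implies $r\ge c$, that is, $M\le\eta/c$. Finally, $\Te=\infty$ by (\ref{ext}).
\end{proof}

To pass to the limit we use the linear Schauder estimate (\cite[Chapter IV]{LSU}) in the following form. Let $z\in C^{2,1}(\bom\times[t_1,T])$ solve $z_t=A\Delta z+D\cdot\na z+Ez+F$ with $\pa_\nu z=0$, where $A>0$, and let $\alpha\in(0,1)$ and $t_2\in(t_1,T)$. Then bounds for $|z|$ and $1/A$, and for $A,D,E,F$ in $C^{\alpha,\frac\alpha2}(\bom\times[t_1,T])$, give a bound for $z$ in $C^{2+\alpha,1+\frac\alpha2}(\bom\times[t_2,T])$.

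\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{late} and \ref{grad},
\begin{equation}\label{bd}
 u+v+|\na v|\le C\qquad\mbox{in }\Om\times(0,\infty).
\end{equation}
Duhamel's formula and (\ref{h2}) then give
\begin{equation}\label{vt}
 \|v(t)-v(s)\|_\infty\le C\sqrt{t-s}\qquad\mbox{for }0\le s\le t\le s+1 .
\end{equation}
On compact subsets of $\bom\times(0,\infty)$, $v$ is thus bounded in $C^{\frac12,\frac14}$, and by (\ref{low}) it is bounded away from zero, uniformly in $\eps$. We apply the Schauder estimate with $\alpha=\frac12$ successively to
\[
 w_t=\phi(v)\Delta w+\phi(v)u_0,\qquad
 v_t=\Delta v-uv,\qquad
 u_t=\phi(v)\Delta u+2\na\big(\phi(v)\big)\cdot\na u+u\,\Delta\big(\phi(v)\big).
\]
As $w$ is bounded, the first application bounds $u=u_0+\Delta w$ in $C^{\alpha,\frac\alpha2}$. The second then bounds $v$ in $C^{2+\alpha,1+\frac\alpha2}$, and the third does the same for $u$. All these bounds hold on compact subsets of $\bom\times(0,\infty)$, uniformly in $\eps$.

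Along a sequence $\eps\searrow0$, the solutions therefore converge in $C^{2,1}_{loc}(\bom\times(0,\infty))$. The limit, again called $(u,v)$, satisfies the differential equations and boundary conditions in (\ref{0}), as well as (\ref{bd}), (\ref{low}) and (\ref{har1}). By (\ref{init}) and (\ref{vt}), $(u(t),v(t))\to(u_0,v_0)$ uniformly as $t\searrow0$. Finally, $u\ge0$ and $\io u(t)=\io u_0>0$, so that $u>0$ in $\bom\times(0,\infty)$ by the classical strong maximum principle.
\end{proof}

\section{Large times and higher dimensions. Proof of Corollary \ref{cor} and Theorem \ref{high}}

Stabilization results from the fact that the total amount of nutrient is finite.

\begin{proof}[Proof of Corollary \ref{cor}]
For $\psi\in C_0^\infty(\Om)$ we have
\[
 \io\big(u(t)-u_0\big)\psi=\int_0^t\io u\phi(v)\Delta\psi,\qquad\mbox{where}\qquad\int_0^\infty\io u\phi(v)\le\Lambda\io v_0 .
\]
So $\io u(t)\psi$ converges as $t\to\infty$. Being bounded, $u(t)$ has a weak-$\star$ limit $u_\infty\ge0$ with the same mass, and
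\[
 \bigg|\io(u_\infty-u_0)\psi\bigg|\le\Lambda\|\Delta\psi\|_\infty\io v_0 .
\]
If $u_0$ is not constant, fix $\psi$ with $\io\psi=0$ and $\io u_0\psi=1$. Since $\Lambda\le\max_{[0,K_0+1]}|\phi'|$, we get $\io u_\infty\psi>0$ once $\io v_0$ is small, and then $u_\infty$ is not constant.

For $t\ge1$, (\ref{har1}) gives $\frac d{dt}\io v\le-\min v\cdot\io u_0\le-c\io v$ and $\|v\|_\infty\le C\io v$. Hence $\|v(t)\|_\infty\to0$, which together with (\ref{bd}) proves the claim on $v$.
\end{proof}

The restriction $n\le2$ was used only to derive (\ref{nc}). We return to the approximate solutions and prove a substitute.

\begin{lem}\label{hole}
Let $n\ge1$. Then $r\|P_ru(t)\|_\infty\to0$ as $r\searrow0$, uniformly in $\eps\in(0,1)$ and $t\in[t_\star,\Te)$.
\end{lem}
\begin{proof}
Let $N(r)$ be the supremum of $\int_0^r[P_\rho u(t)](x)\,d\rho$ over all such $\eps$ and $t$ and all $x\in\bom$. Then $N$ is nondecreasing, and $N(1)<\infty$ by (\ref{pot1}). By (\ref{mono}), $rP_ru(t)\le2^{n/2}N(2r)$. It thus suffices to show that $N(0+)=0$.

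Put $m(s):=\lambda\min v(s)$ and $\kappa:=\Lambda R(t_\star)/\lambda\ge1$. By (\ref{har1}), $m\le\phi(v)\le\kappa m$ for $s\ge t_\star$. Fix $t\ge t_\star$ and $r>0$, and for $s\in[t_\star,t]$ let
\[
 \mu(s):=\int_s^tm(\sigma)\,d\sigma,\qquad J(s):=\int_{\mu(s)}^{r+\kappa\mu(s)}P_\rho u(s)\,d\rho .
\]
Since $\pa_sP_\rho u=\pa_\rho P_\rho(u\phi(v))$, we have
\[
 J'=P_{r+\kappa\mu}\big[(\phi(v)-\kappa m)u\big]-P_\mu\big[(\phi(v)-m)u\big]\le0 .
\]
Hence $\int_0^rP_\rho u(t)\,d\rho=J(t)\le J(s)$.

If $\mu(t_\star)\le r$, then $J(t_\star)\le\kappa M_0r$ by (\ref{init}). Otherwise choose $s$ with $\mu(s)=r$. With $k:=\kappa+1$ and $A:=(2k)^{n/2}$, (\ref{mono}) gives
\[
 J(s)=\int_r^{kr}P_\rho u(s)\,d\rho\le A\int_{kr}^{2kr}P_\rho u(s)\,d\rho\le A\big(N(2kr)-J(s)\big).
\]
Combining both cases, we obtain $N(r)\le\frac A{A+1}N(2kr)+\kappa M_0r$. Letting $r\searrow0$ shows that $N(0+)=0$.
\end{proof}

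\begin{proof}[Proof of Theorem \ref{high}]
In (\ref{conc}) we have $t_0>t_\star$, so Lemma \ref{hole} implies $r\ge c$ in place of (\ref{nc}). All other steps are unchanged.
\end{proof}

\end{document}
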